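\documentclass[12pt]{amsart}
\usepackage[a4paper,centering,margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\title[Tverberg's theorem with tolerance]{On the order of magnitude in Tverberg's theorem with tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(r,t,d)$ be the least number of points in $\R^d$ that can always be split into $r$ parts whose convex hulls intersect after the removal of any $t$ points. We prove that $N(r,t,d)=\Omega(rd\log\min\{r,t\})$, so that $O(r(t+d))$ points do not suffice. With a matching upper bound, this gives $N(r,t,d)=\Theta(r(t+d\log r))$ whenever $t$ is at least a fixed positive power of $r$. When $r$ is very large, we show that $\log r$ is replaced by a quantity between $t^{1/3}$ and $t^{1/2}$, up to logarithmic factors in $d$ and $t$. The proofs use a standard duality that resembles the description of $k$-neighborly reorientations by orthogonality.
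\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d,t\ge1$ and $r\ge2$ are integers, $D=d+1$ and $[n]=\{1,\dots,n\}$. Logarithms are natural unless a base is shown, and constants are absolute unless stated otherwise. Let $X$ be a finite family of points in $\R^d$, with repetitions allowed. A \emph{coloring} is a map $\chi:X\to[r]$, and its \emph{classes} are the sets $X_c=\chi^{-1}(c)$.

\begin{definition}
A coloring has \emph{tolerance $t$} if $\bigcap_{c=1}^r\conv(X_c\setminus T)\neq\emptyset$ for every $T\subseteq X$ with $|T|\le t$. We denote by $N(r,t,d)$ the least $n$ such that every family of $n$ points in $\R^d$ has a coloring with tolerance $t$.
\end{definition}

When no point is removed, the corresponding number is $(r-1)(d+1)+1$ by Tverberg's theorem~\cite{T}. For two colors, tolerant colorings are the neighborly reorientations of the Gale dual of $X$ (see the appendix). Hern\'andez-Ortiz, Knauer and Montejano~\cite{HKM} study such reorientations through a graded form of orthogonality, which counts the agreements and disagreements between two sign-vectors. We use their terminology for a similar count with $r$ colors, in a problem that is not treated there.

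\subsection{The tolerance problem}
The following problem appears in~\cite{S18} and in the survey of B\'ar\'any and Sober\'on~\cite[Section 4.4]{BS}.

\begin{problem}\label{prob}
Determine $N(r,t,d)$.
\end{problem}

Larman~\cite{L} proved $N(2,1,d)\le2d+3$, and Garc\'ia-Col\'in extended this to all $t$, see~\cite{GL}. Sober\'on and Strausz~\cite{SS} obtained
\begin{equation}\label{eq:SS}
N(r,t,d)\le(t+1)(r-1)(d+1)+1 .
\end{equation}
Mulzer and Stein~\cite{MS} improved this in low dimensions. For fixed $r$ and $d$, Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado~\cite{GRR} showed $N(r,t,d)=rt+o(t)$, and Lopez and Sober\'on~\cite{LS} recently proved $N(r,t,d)=rt+\Theta_{r,d}(t^{1/2-1/(2d)})$.

Less is known when $r$ and $d$ grow. Using random colorings, Sober\'on~\cite{S18} proved the upper bounds $rt+\tilde O(r^2\sqrt{td}+r^3d)$ and $rt+\tilde O(rd\sqrt{rt}+r^2d^2)$, where $\tilde O$ hides logarithmic factors. Without tolerance, random colorings have been analyzed on $O(rd^2\log d)$ points by Har-Peled and Zhou~\cite{HZ}, and on $O(r^2d\log r)$ points by Dutta and Pisula~\cite{DP}. In the other direction, Sober\'on~\cite{S15} proved
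\begin{equation}\label{eq:triv}
N(r,t,d)\ge rt+rd/2 .
\end{equation}
We know of no earlier lower bound of larger order than $r(t+d)$. For $r=t=d$, the published bounds leave $N(r,t,d)$ anywhere between the orders $d^2$ and $d^3$.

\subsection{Polynomially many parts}
Our main result (Theorem~\ref{thm:log}) is the lower bound
\[
N(r,t,d)=\Omega(rd\log\min\{r,t\}),
\]
valid in every dimension. We also prove $N(r,t,d)=O(r(t+d\log r))$ (Theorem~\ref{thm:upper}). Together they settle Problem~\ref{prob} up to a constant factor when $t\ge r^{\delta}$ for a fixed $\delta>0$ (Corollary~\ref{cor:main}):
\[
N(r,t,d)=\Theta_\delta\bigl(r(t+d\log r)\bigr).
\]
In particular $N(d,d,d)=\Theta(d^2\log d)$.

\subsection{Arbitrarily many parts}
When $r$ is much larger than $t$, the bound~\eqref{eq:SS} can be better than $r(t+d\log r)$, and one may ask whether its factor $t$ is needed. Up to logarithmic factors in $d$ and $t$, we show that a factor $t^{1/3}$ is needed for large $r$ (Theorem~\ref{thm:poly}), and that $r(t+d\sqrt t)$ points suffice for every $r$ (Theorem~\ref{thm:uniform}). We do not determine the exponent in this range.

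\subsection{Organization of the paper}
Section~\ref{sec:orth} expresses tolerance as orthogonality. Section~\ref{sec:lower} contains the two lower bounds, and Section~\ref{sec:upper} the two upper bounds. Section~\ref{sec:order} combines them. The appendix explains the relation with oriented matroids, which the proofs do not use.

\section{Orthogonality and tolerance}\label{sec:orth}

The aim of this section is an $r$-colored counterpart of \cite[Proposition 3.1]{HKM}. The duality behind it is standard, and it enters~\cite{S18} through Sarkaria's tensor construction.

\begin{definition}
An \emph{$r$-covector} is a tuple $F=(f_1,\dots,f_r)$ of affine functions on $\R^d$ with $f_1+\dots+f_r=0$. For a coloring $\chi$ of $X$ put
\[
\chi\perp F=|\{x\in X\mid f_{\chi(x)}(x)\le0\}| .
\]
We call $\chi$ \emph{$k$-orthogonal} if $\chi\perp F\ge k$ for every $r$-covector $F$.
\end{definition}

\begin{proposition}\label{prop:orth}
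A coloring has tolerance $t$ if and only if it is $(t+1)$-orthogonal.
\end{proposition}
\begin{proof}
It suffices to show that the convex hulls of finite sets $A_1,\dots,A_r$ have no common point if and only if some $r$-covector satisfies $f_c>0$ on $A_c$ for all $c$. Such an $r$-covector excludes a common point, since all the $f_c$ would be positive there.

Suppose there is no common point. If some $A_c$ is empty, take $f_c=1-r$ and let the other functions equal $1$. Otherwise, separate $\prod_c\conv A_c$ from the diagonal of $(\R^d)^r$. This gives linear functions $g_c$ with $\sum_cg_c=0$ and $\gamma:=\sum_c\min_{A_c}g_c>0$. Take $f_c=g_c-\min_{A_c}g_c+\gamma/r$.
\end{proof}

\begin{remark}\label{rem:pert}
Strict inequalities survive small perturbations. Hence, if $X$ has no coloring with tolerance $t$, the same holds for a nearby set in general position. It also holds for every subfamily of $X$, so $N(r,t,d)>|X|$. Likewise, to test $k$-orthogonality it is enough to consider $r$-covectors with $f_c(x)\ne0$ for all $c\in[r]$ and $x\in X$.
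\end{remark}

\section{Results on lower bounds}\label{sec:lower}

\subsection{Layered families}
Both constructions have the following shape. Fix positive integers $J$, $k$ and $s\le r$. A \emph{layered family} consists of $J$ \emph{layers}. Each layer has $s$ \emph{types}, and each type is a point repeated $\mu=\lfloor kr/s\rfloor$ times. Thus a layer has between $kr/2$ and $kr$ points.

\begin{lemma}\label{lem:disjoint}
For every coloring and every layer, there are at least $s/(4k^2)$ colors that appear at most $2k$ times each in the layer and whose sets of types in the layer are pairwise disjoint.
\end{lemma}
\begin{proof}
At least $r/2$ colors appear at most $2k$ times in the layer. Choose among them greedily, discarding each time the chosen color and all colors that share a type with it. Each step discards at most $2k\mu$ colors, so there are at least $r/(4k\mu)\ge s/(4k^2)$ steps.
\end{proof}

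\subsection{The logarithmic bound}\label{sec:log}
The goal of this subsection is Theorem~\ref{thm:log}. Our points have coordinates of very different sizes, so that $r$-covectors can be read off from monotone paths in a grid. This resembles the travels in Lawrence oriented matroids used in~\cite{RA,GL}, and the stretched point sequences of~\cite{BLN}. Here the signs are random, and we show that no coloring can obstruct all paths many times.

Let $k\ge1$ satisfy $\min\{r,t\}\ge128^k$, and put
\[
a=4^{k+1},\qquad s=4k^2a,\qquad h=6k^2a,\qquad J=\lceil d/4\rceil,\qquad P=2J-1,\qquad\omega=rJ .
\]
Since $k^2\le4^{k-1}$, we have $s\le64^k\le r$ and $kh\le2k\cdot64^k\le t$.

Choose a bit $\beta(i,y,p)\in\{0,1\}$ for every layer $i\in[J]$, type $y\in[s]$ and \emph{position} $p\in[P]$. In the space with basis $e_{p,b}$, where $p\in[P]$ and $b\in\{0,1\}$, let
\[
v_{i,y}=\sum_{p=1}^P\omega^{2ip}\,e_{p,\beta(i,y,p)} .
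\]
Type $y$ of layer $i$ is the positive multiple of $v_{i,y}$ with coordinate sum $1$. This defines a layered family $X_\beta$ in an affine space of dimension $2P-1=4J-3\le d$.

Given a coloring, we call the pair $(i,p)$ \emph{blocked} if, for some $b\in\{0,1\}$, all $r$ colors occur among the points of layer $i$ with $\beta(i,y,p)=b$. A \emph{path} is a set of pairs $\{(i,p_i)\mid i\in[J]\}$ with $1\le p_1<\dots<p_J\le P$.

\begin{lemma}\label{lem:path}
If some path has at most $h$ blocked pairs, then $\chi\perp F\le kh$ for some $r$-covector $F$.
\end{lemma}
\begin{proof}
We first choose colors $c(i,b)$. If $(i,p_i)$ is not blocked, let $c(i,b)$ be a color that is missing among the points of layer $i$ with $\beta(i,y,p_i)=b$. If it is blocked, let $c(i,0)=c(i,1)$ be a color that appears at most $k$ times in layer $i$.

Put $\sigma_1=0$ and $\sigma_{j+1}=\sigma_j-(2j+1)(p_{j+1}-p_j)$. The numbers $E_i(j)=2ip_j+\sigma_j$ satisfy
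\[
E_i(j+1)-E_i(j)=(2i-2j-1)(p_{j+1}-p_j),
\]
so $E_i(j)\le E_i(i)-1$ for all $j\ne i$. Define linear functions $f_1,\dots,f_r$ by
\[
f_c(e_{p_j,b})=\begin{cases}(1-r)\,\omega^{\sigma_j}&\text{if }c=c(j,b),\\ \omega^{\sigma_j}&\text{otherwise,}\end{cases}
\]
and let them vanish on the remaining basis vectors. Their sum is zero. If $c\ne c(i,\beta(i,y,p_i))$, then
\[
f_c(v_{i,y})\ge\omega^{E_i(i)}\Bigl(1-\frac{(r-1)(J-1)}{\omega}\Bigr)>0 .
\]
So $f_{\chi(x)}(x)\le0$ is possible only if $x$ lies in a layer $i$ with $(i,p_i)$ blocked and has color $c(i,0)$. There are at most $kh$ such points.
\end{proof}

Next we show that a set meeting every path many times contains one of few large patterns.

\begin{lemma}\label{lem:walls}
There is a collection of at most $4^{hJ}$ subsets of $[J]\times[P]$, each of size $hJ$, such that every set $B\subseteq[J]\times[P]$ that meets each path in at least $h$ pairs contains one of them.
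\end{lemma}
\begin{proof}
Write $p_i=i+q_i-1$, so that paths correspond to sequences $1\le q_1\le\dots\le q_J\le J$. Let $m(i,q)$ be the minimum, over all $1\le q_1\le\dots\le q_i\le q$, of the number of $j\le i$ with $(j,j+q_j-1)\in B$. Put $m(0,q)=0$. Then $m(i,q)$ is non-increasing in $q$, and $m(J,q)\ge h$. Choosing $q_i=q$ shows that $m(i,q)\le m(i-1,q)+1$, with equality only if $(i,i+q-1)\in B$.

For $\tau\in[h]$ and $q\in[J]$, let $\iota_\tau(q)$ be the least $i$ with $m(i,q)\ge\tau$. By the above, $m(\iota_\tau(q),q)=\tau$ and
\[
(\iota_\tau(q),\ \iota_\tau(q)+q-1)\in B .
\]
Such a pair determines $q$, and then $\tau$, so these $hJ$ pairs are distinct. Each map $\iota_\tau:[J]\to[J]$ is non-decreasing, and there are $\binom{2J-1}{J}\le4^J$ such maps.
\end{proof}

\begin{theorem}\label{thm:log}
If $k\ge1$ is an integer and $\min\{r,t\}\ge128^k$, then $N(r,t,d)>krd/8$.
\end{theorem}
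\begin{proof}
A \emph{scheme} assigns to each layer a sequence of $a$ pairwise disjoint subsets of $[s]$, each of size at most $2k$ and possibly empty. As $s+1\le6^{3k}$, the number of schemes is at most
\[
(s+1)^{2kaJ}\le6^{hJ}.
\]
A scheme \emph{covers} $(i,p)$ if, for some $b\in\{0,1\}$, each of the $a$ sets of layer $i$ contains a type $y$ with $\beta(i,y,p)=b$. By Lemma~\ref{lem:disjoint}, every coloring yields a scheme that covers all of its blocked pairs.

Choose the bits $\beta(i,y,p)$ independently and uniformly. A fixed scheme covers distinct pairs independently. Since its sets are disjoint, it covers each pair with probability at most
\[
2(1-4^{-k})^a\le2e^{-4}<1/25 .
\]
By Lemma~\ref{lem:walls}, the probability that some scheme covers at least $h$ pairs of every path is at most $(6\cdot4/25)^{hJ}<1$.

Hence there is a choice of $\beta$ for which every coloring of $X_\beta$ has a path with fewer than $h$ blocked pairs. As $kh\le t$, Lemma~\ref{lem:path} and Proposition~\ref{prop:orth} show that no coloring has tolerance $t$. Finally, $|X_\beta|\ge Jkr/2\ge krd/8$.
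\end{proof}

\subsection{A polynomial bound for many parts}
When $r$ is large, a second layered family does better.

\begin{theorem}\label{thm:poly}
Let $d\ge2$, $\lambda=\lceil\log_2(d+1)\rceil$, and let $k\ge1$ be an integer. If $t\ge128k^3\lambda^2$ and $\log_2r\ge4k\lambda^2$, then $N(r,t,d)>krd/4$.
\end{theorem}
\begin{proof}
Put $J=\lceil d/2\rceil$, $L=4k\lambda$ and $s=J^L\le r$. The types of each layer are the words $A=(A_1,\dots,A_L)\in[J]^L$. In the space with basis $e_1,\dots,e_J,e'_1,\dots,e'_J$, type $A$ of layer $j$ is the point
\[
e_j+e'_{A_1}+\dots+e'_{A_L}.
\]
These points lie in an affine space of dimension $2J-1\le d$, and the family has at least $krd/4$ members.

Fix a coloring. Draw $h=8(k+\lambda)$ letters from $[J]$ independently and uniformly, and let $I$ be the set of letters drawn. A point is \emph{hit} if its word has a letter in $I$. A layer is \emph{lost} if there is a color all of whose points in that layer are hit.

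We claim that a given layer is lost with probability greater than $1-1/(2J)$. This is clear if it misses a color. Otherwise let $G_0$ be the set of colors given by Lemma~\ref{lem:disjoint}. List the words of each of these colors as a sequence of length $2k$, with repetitions if necessary. While the letters are drawn, we construct sets $G_0\supseteq G_1\supseteq\cdots$ such that $|G_l|\ge|G_0|/(2J)^l$ and the first $l$ words of each color in $G_l$ are hit.

Suppose $G_l$ has been constructed, with $l<2k$. Call a letter \emph{heavy} if it occurs in word number $l+1$ of at least $|G_l|/(2J)$ colors of $G_l$. For at least half of the colors of $G_l$, this word consists of heavy letters only. These words are distinct, so the number $H$ of heavy letters satisfies
\[
H^L\ge\frac{|G_l|}2\ge\frac{J^L}{8k^2(2J)^{2k}}\ge\frac{J^L}{2^{3k+2k\lambda}}\ge\Bigl(\frac J2\Bigr)^L .
\]
Thus each draw is heavy with conditional probability at least $1/2$, and a heavy draw defines $G_{l+1}$. Since $2k\le h/4$, Hoeffding's inequality shows that we fail to reach $G_{2k}$ with probability at most $e^{-h/8}<1/(2J)$. Any color in $G_{2k}$ shows that the layer is lost, which proves the claim.

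Fix a color $c_0$ with at most $kJ$ points, and let $T$ be the set of its points that are hit. Then $\E|T|\le kJ\cdot hL/J=khL$. By the claim and Markov's inequality, we can choose $I$ so that all layers are lost and
\[
|T|\le2khL=64k^2\lambda(k+\lambda)\le t .
\]
Suppose that $w\in\bigcap_c\conv(X_c\setminus T)$. The class of $c_0$ shows that the $e'_p$-coordinate of $w$ vanishes for every $p\in I$. On the other hand, some $e_j$-coordinate of $w$ is positive. Writing $w$ as a convex combination in a color that witnesses the loss of layer $j$, we must use a point that is hit. This is a contradiction.
\end{proof}

\section{Results on upper bounds}\label{sec:upper}

Besides the Chernoff and Hoeffding inequalities, we use the following known results.
\begin{itemize}
\item[(A)] A family of sign-vectors of VC-dimension at most $v$ on $n\ge v$ points has at most $(en/v)^v$ members (Sauer's lemma, see~\cite{M}). For $0<\eta<1$, it has a subfamily of size at most $e(v+1)(2e/\eta)^v$ such that every member is within Hamming distance $\eta n$ of the subfamily~\cite{H}.
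\item[(B)] Let a set system on a finite set $Y$ have VC-dimension at most $v$, and let $0<\varepsilon\le1/2$. There is an absolute constant $C$ such that, whenever $Cv\varepsilon^{-2}\log(v/\varepsilon)\le n'\le|Y|$, some $n'$-subset of $Y$ contains the same proportion of each set as $Y$ does, up to an additive error $\varepsilon$; see~\cite[Chapter 5]{M}.
\item[(C)] If $v_1,\dots,v_n\in\R^D$, $n\ge D$, and any $D$ of these vectors are linearly independent, then there is an invertible matrix $A$ such that $u_i=Av_i/\|Av_i\|$ satisfy $\frac1n\sum_iu_iu_i^{\top}=\frac1D\mathrm{Id}$ (Forster~\cite{F}).
\end{itemize}

\subsection{The matching bound}
In this subsection we show that Theorem~\ref{thm:log} has the right order. As in~\cite{S18} we color at random. A direct union bound over $r$-covectors pays for $r$ half-spaces, and we reduce this to $O(\log r)$. The first lemma is an instance of precision sampling~\cite{AKO}, and the decoding that follows it is in the spirit of~\cite{CCF}.

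\begin{lemma}\label{lem:dominate}
Let $y\in\R^r\setminus\{0\}$ have coordinate sum zero, and let $U_1,\dots,U_r$ be independent and uniform on $(0,1)$. With probability at least $1/512$ there is a $c$ with
\[
y_c<0\qquad\text{and}\qquad(y_c/U_c)^2\ge1024\sum_{c'\ne c}(y_{c'}/U_{c'})^2 .
\]
\end{lemma}
\begin{proof}
Normalize so that $\sum_c|y_c|=2$, and put $\xi_c=|y_c|/U_c$. Then $\Pr[\xi_c>8]=|y_c|/8$ and $\E[\xi_c^2\mathbf 1_{\xi_c\le8}]\le8|y_c|$. Hence $\sum_c\xi_c^2\le64$ with probability at least $1-\frac14-\frac14$. By independence, the event that $\xi_c\ge256$ and $\sum_{c'\ne c}\xi_{c'}^2\le64$ has probability at least $|y_c|/512$. These events are disjoint, and the negative coordinates of $y$ sum to $-1$.
\end{proof}

\begin{theorem}\label{thm:upper}
We have $N(r,t,d)=O(r(t+d\log r))$.
\end{theorem}
\begin{proof}
Let $|X|=n=rm$ with $m\ge KD\log r$, where $K$ is a large constant. By Proposition~\ref{prop:orth}, it suffices to find a coloring $\chi$ with $\chi\perp F\ge m/4096$ for all $F$.

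Let $\mathcal T\subseteq\{\pm1\}^X$ be the set of \emph{topes} of $X$, that is, the sign-vectors of the affine functions with no zero in $X$. Its VC-dimension is at most $D$. By (A), $|\mathcal T|\le(en/D)^D$, and there is $\mathcal N\subseteq\mathcal T$ with $|\mathcal N|=e^{O(D)}$ such that every tope is within distance $2^{-15}n$ of $\mathcal N$. Put $k=\lceil8\log(8r^2)\rceil$.

\smallskip
\emph{Step 1: the coloring.} A \emph{key} is a sequence $\sigma=(\sigma^1,\dots,\sigma^{k+96})$ of vectors in $\{\pm1\}^r$. Fix a key, and let $B=(B^1,\dots,B^{k+96})\in\mathcal N^k\times\mathcal T^{96}$. An index $j$ \emph{supports} $(x,c)$ if $\sigma^j_cB^j_x=-1$. Let $\ell_B(x)$ be the color $c$ for which the most indices $j\le k$ support $(x,c)$, with ties going to the smallest color. Let $\Gamma_B$ be the set of $x$ such that at least $72$ of the last $96$ indices support $(x,\ell_B(x))$. For a coloring $\chi$, put $Z_B=\{x\mid\chi(x)=\ell_B(x)\}$. We call $\chi$ \emph{regular} for $\sigma$ if, for every $B$,
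\[
|Z_B|\le2m\qquad\text{and}\qquad|Z_B\cap\Gamma_B|\ge\frac{|\Gamma_B|}r-\frac m{2048}.
\]
For a given $B$, a uniformly random coloring violates this with probability at most $2e^{-\gamma m}$, for an absolute $\gamma>0$. The number of tuples $B$ is $\exp(O(D\log r+D\log(m/D)))$, which is at most $e^{\gamma m}/16$ if $K$ is large. By averaging, some coloring $\chi$ is regular for at least $7/8$ of all keys. Fix this $\chi$.

\smallskip
\emph{Step 2: rescaling an $r$-covector.} Let $F$ be an $r$-covector with no zero value on $X$ (Remark~\ref{rem:pert}). By Lemma~\ref{lem:dominate} and averaging, we can multiply the $f_c$ by positive constants so that the following holds. There is $G\subseteq X$ with $|G|\ge n/512$ such that each $x\in G$ has a color $g(x)$ with
\[
f_{g(x)}(x)<0,\qquad f_{g(x)}(x)^2\ge1024\sum_{c\ne g(x)}f_c(x)^2 .
\]
Moreover, none of the functions $f_\rho=\sum_c\rho_cf_c$ with $\rho\in\{\pm1\}^r$ vanishes at a point of $X$, since this holds almost surely. The rescaling does not change $\chi\perp F$, and we no longer need $\sum_cf_c=0$.

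Say that $\rho$ \emph{confirms} $(x,c)$ if $\rho_cf_\rho(x)<0$. For uniformly random $\rho$:
\begin{itemize}
\item[(i)] if $x\in G$, then $\rho$ fails to confirm $(x,g(x))$ with probability at most $1/1024$, by Chebyshev's inequality;
\item[(ii)] if $f_c(x)>0$, then $\rho$ confirms $(x,c)$ with probability at most $1/2$, by symmetry.
\end{itemize}

\smallskip
\emph{Step 3: choosing a key.} Let $\sigma$ be a uniformly random key. For $j\le k$, let $B^j$ be a member of $\mathcal N$ nearest to the tope of $f_{\sigma^j}$, chosen by a fixed rule. For $j>k$, let $B^j$ be the tope of $f_{\sigma^j}$ itself. Call $x\in G$ \emph{lucky} if $(x,g(x))$ is confirmed by all but at most $k/16$ of the first $k$ vectors $\sigma^j$, and by at least $72$ of the last $96$. Each of the following statements fails with probability at most $1/8$.
\begin{itemize}
\item[(a)] The coloring $\chi$ is regular for $\sigma$.
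\item[(b)] The $r$ words $(\sigma^1_c,\dots,\sigma^k_c)$ have pairwise distances greater than $k/4$.
\item[(c)] At least $3/4$ of the points of $G$ are lucky.
\item[(d)] At most $8e^{-12}|Z_B|$ points $x\in Z_B\cap\Gamma_B$ have $f_{\chi(x)}(x)>0$.
\end{itemize}
Indeed, (b) fails with probability at most $r^2e^{-k/8}$. By (i) and Markov's inequality, a point of $G$ is unlucky with probability at most $20/1024<1/32$, which gives (c). For (d), condition on $\sigma^1,\dots,\sigma^k$, which determine $Z_B$. By (ii) and Hoeffding's inequality, a point $x\in Z_B$ with $f_{\chi(x)}(x)>0$ lies in $\Gamma_B$ with probability at most $e^{-12}$. Now apply Markov's inequality.

Fix a key satisfying (a)--(d). At most $16\cdot2^{-15}n\le|G|/4$ points $x$ have $B^j_x\ne\operatorname{sign}f_{\sigma^j}(x)$ for more than $k/16$ indices $j\le k$. For every other lucky point $x$, all but at most $k/8$ indices $j\le k$ support $(x,g(x))$. Then $\ell_B(x)=g(x)$ by (b), and so $x\in\Gamma_B$. Hence $|\Gamma_B|\ge|G|/2\ge n/1024$. By (a) and (d),
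\[
\chi\perp F\ge\frac m{1024}-\frac m{2048}-16e^{-12}m\ge\frac m{4096}.\qedhere
\]
\end{proof}

\subsection{A bound that is linear in the number of parts}
Here we prepare a short list of candidates for the common point, and keep only the classes that suit all of them. The candidates are centroids in the position given by (C), which Cherapanamjeri~\cite{C} used to find centerpoints. The next lemma adapts the entropy estimates of Bourgain, Lindenstrauss and Milman~\cite{BLM}. Its proof combines Maurey's empirical method with the sampling rule of~\cite{FKV}.

\begin{lemma}\label{lem:pieces}
There is a constant $C_0\ge1$ with the following property. Let $Y\subset\R^d$ be a finite set in general position with $|Y|\ge D$, let $M\ge D$, and put $\lambda=\log(2M)$. Then there are a point $z(Y)$ and families $\Z_\alpha(Y)$ of subsets of $Y$, for $\alpha=1,2,\dots$, such that:
\begin{itemize}
\item[(a)] $|\Z_\alpha(Y)|\le e^{C_0\alpha\lambda^2}$, and every $Z\in\Z_\alpha(Y)$ has $|Z|\ge\alpha|Y|/(C_0D\lambda)$;
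\item[(b)] for every closed half-space $H\ni z(Y)$ and every $S\subseteq Y$ with $|S|\le M$, there are $\alpha$ and $Z\in\Z_\alpha(Y)$ with $Z\cap S\subseteq H$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $v_x=(x,1)$. Consider the sets $\{x\in Y\mid\langle f,Av_x\rangle\ge\|Av_x\|\}$, for all vectors $f$ and matrices $A$. Each is defined by one linear and one quadratic inequality, so this system has VC-dimension $O(D^2)$. By (B), there is $Y'\subseteq Y$ with $D\le|Y'|\le M^{O(1)}$ that approximates all these sets with error at most $1/(64D\lambda)$; if $Y$ is small we take $Y'=Y$. Apply (C) to $Y'$, and put $u_x=Av_x/\|Av_x\|$ for all $x\in\R^d$. Let $z(Y)$ be the point $z$ for which $u_z$ is a positive multiple of $\sum_{x\in Y'}u_x$. We write $\E'$ for the average over $x\in Y'$.

Let $H$ and $S$ be as in (b). Then $H=\{x\mid\langle f,u_x\rangle\ge0\}$ for some $f$ with $\E'\langle f,u_x\rangle\ge0$ and $\E'|\langle f,u_x\rangle|=1$. By (C),
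\begin{equation}\label{eq:frame}
f=D\,\E'\bigl[\langle f,u_x\rangle u_x\bigr],
\end{equation}
so $\|f\|\le D$. The positive part of $\langle f,u_x\rangle$ has average at least $1/2$, and there are at most $4\lambda$ powers of two in $[1/4,D]$. For one of them, say $\theta$, the inequality $\langle f,u_x\rangle\ge\theta$ therefore holds on a proportion at least $1/(32\theta\lambda)$ of $Y'$. Put $\alpha=\lceil D/\theta\rceil\le2D/\theta$ and $Y_\theta=\{x\in Y\mid\langle f,u_x\rangle\ge\theta\}$. By the choice of $Y'$,
\[
|Y_\theta|\ge\frac{|Y|}{64\theta\lambda}\ge\frac{\alpha|Y|}{128D\lambda}.
\]

By~\eqref{eq:frame}, $f$ is the mean of a random vector with values in $\{\pm Du_x\mid x\in Y'\}$. So some average $f'$ of $\alpha$ such values satisfies $\|f-f'\|^2\le D^2/\alpha\le D\theta$. Round the coordinates of $f-f'$ towards zero to multiples of $1/(16D)$. The resulting vector $g$ has $\|g\|^2\le D\theta$ and $\|f-f'-g\|\le\theta/4$.

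If $g\neq0$, consider the random vector that equals $(\|g\|^2/g_i)e_i$ with probability $g_i^2/\|g\|^2$; if $g=0$, take the zero vector. Its mean is $g$, and its inner product with any unit vector has variance at most $\|g\|^2$. Let $\tilde g$ be the average of $64\alpha$ independent copies. Then $\langle\tilde g,u_x\rangle$ has variance at most $\theta^2/64$. By Chebyshev's inequality, for each $x$,
\begin{equation}\label{eq:acc}
|\langle f'+\tilde g-f,u_x\rangle|<\theta/2
\end{equation}
with probability at least $3/4$.

Take $b=\lceil8\log(4M)\rceil$ independent copies of $\tilde g$. Let $Z$ be the set of $x\in Y$ for which at least half of the copies satisfy $\langle f'+\tilde g,u_x\rangle\ge\theta/2$. For a given $x$, the probability that at least half of the copies violate~\eqref{eq:acc} is at most $e^{-b/8}\le1/(4M)$. Hence, with positive probability, $Z\cap S\subseteq H$ and $Z$ contains at least half of $Y_\theta$.

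The set $Z$ is determined by $\theta$, by $\alpha$ signed points of $Y'$, by $\|g\|^2$, and by $64\alpha b$ pairs $(i,g_i)$. Each of these items takes $M^{O(1)}$ values. We let $\Z_\alpha(Y)$ consist of all sets that have such a description and have at least $\alpha|Y|/(256D\lambda)$ elements.
\end{proof}

\begin{theorem}\label{thm:uniform}
We have $N(r,t,d)=O\bigl(r(t+d\sqrt t\log^3(2dt))\bigr)$.
\end{theorem}
\begin{proof}
Let $K$ be a large constant. Choose an integer $m=O(t+d\sqrt t\log^3(2dt))$ with $m\ge K(t+D\sqrt t\lambda^3)$, where $\lambda=\log(16m)$. Let $X$ be a set of $n=2rm$ points, in general position by Remark~\ref{rem:pert}. We use Lemma~\ref{lem:pieces} with $M=8m$, and put $\kappa=m/(4C_0D\lambda)$.

Call $Y\subseteq X$ a \emph{node} if $|Y|\ge n/2$ and $Y=Y_j$ for a sequence with
\[
Y_0=X,\qquad Y_i=Y_{i-1}\setminus Z_i,\qquad Z_i\in\Z_{\alpha_i}(Y_{i-1}),\qquad\alpha_1+\dots+\alpha_j\le t/\kappa .
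\]
There are at most $(2e^{C_0\lambda^2})^{t/\kappa}$ nodes. Call $S\subseteq X$ \emph{good} if $|S|\le8m$ and $|S\cap Z|\ge m|Z|/(2n)$ for all nodes $Y$, all $\alpha$ and all $Z\in\Z_\alpha(Y)$. Here $m|Z|/(2n)\ge\alpha\kappa$ by Lemma~\ref{lem:pieces}(a).

Color $X$ uniformly at random with $2r$ colors. By the inequalities of Markov and Chernoff, a given class fails to be good with probability at most
\[
\frac18+(2e^{C_0\lambda^2})^{t/\kappa}\sum_{\alpha\ge1}e^{C_0\alpha\lambda^2-\alpha\kappa/4}.
\]
Since $\kappa\ge K\sqrt t\lambda^2/(4C_0)$, this is at most $1/4$ when $K$ is large. So $X$ contains $r$ disjoint good sets $S_1,\dots,S_r$.

Let $|T|\le t$, and start at the node $Y_0=X$. Suppose that $z(Y_{i-1})\notin\conv(S_c\setminus T)$ for some $c$. Then some closed half-space containing $z(Y_{i-1})$ misses $S_c\setminus T$. Lemma~\ref{lem:pieces}(b), applied to $S_c\cap Y_{i-1}$, gives $Z_i\in\Z_{\alpha_i}(Y_{i-1})$ with $Z_i\cap S_c\subseteq T$. As $S_c$ is good,
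\[
|T\cap Z_i|\ge\frac{m|Z_i|}{2n}\ge\alpha_i\kappa .
\]
The sets $Z_1,\dots,Z_i$ are disjoint, so $\sum_{l\le i}\alpha_l\le t/\kappa$ and $\sum_{l\le i}|Z_l|\le2nt/m\le n/2$. Thus $Y_i=Y_{i-1}\setminus Z_i$ is again a node, and it is smaller. The process must stop, at a node $Y$ with $z(Y)\in\bigcap_c\conv(S_c\setminus T)$. Assigning the unused points arbitrarily gives a coloring with tolerance $t$.
\end{proof}

\section{The order of magnitude}\label{sec:order}

We now put the bounds together.

\begin{corollary}\label{cor:main}
Let $\delta>0$. For all $r\ge2$, $d\ge1$ and $t\ge r^\delta$, we have
\[
N(r,t,d)=\Theta_\delta\bigl(r(t+d\log r)\bigr).
\]
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. If $\min\{r,t\}\ge128$, apply Theorem~\ref{thm:log} with $k=\lfloor\log_{128}\min\{r,t\}\rfloor$. Together with~\eqref{eq:triv}, this gives $N(r,t,d)=\Omega(rt+rd\log\min\{r,t\})$. If $\min\{r,t\}<128$, the same bound follows from~\eqref{eq:triv} alone. Finally, $\log\min\{r,t\}\ge\min\{1,\delta\}\log r$.
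\end{proof}

In the same way, Theorems~\ref{thm:poly}, \ref{thm:upper} and~\ref{thm:uniform} and~\eqref{eq:triv} give bounds with no restriction on $r$.

\begin{corollary}
There are constants $c,C>0$ such that, for all $r,d\ge2$ and $t\ge1$,
\[
c\Bigl(t+\frac{d}{\log^2d}\min\{t^{1/3},\log r\}\Bigr)\le\frac{N(r,t,d)}r\le C\Bigl(t+d\min\{t^{1/2}\log^3(2dt),\log r\}\Bigr).
\]
\end{corollary}

So $N(r,t,d)$ is known within a factor $O(\log^2d)$ as long as $\log r\le t^{1/3}$. Beyond that range a polynomial gap can remain. For instance, if $r\ge2^d$, then $N(r,d,d)/r$ lies between $d^{4/3-o(1)}$ and $d^{3/2+o(1)}$.

\begin{question}
Is $N(r,t,d)$ at most $r(t+dt^{1/3})$ times a power of $\log(4dt)$, for all $r$?
\end{question}

\section*{Appendix}
We describe the case of two colors in the language of~\cite{HKM}. Let $X$ be in general position with $|X|\ge d+2$, and let $\mathcal M$ be its oriented matroid. A coloring with two colors is a sign-vector $\chi$, and a $2$-covector is a pair $(f,-f)$. If $f$ has no zero in $X$, then $\chi\perp(f,-f)$ counts the points at which $\chi$ disagrees with the tope of $f$.

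Every tope arises from a cocircuit by filling in its zeros, and these zeros can be filled in arbitrarily. Hence $\chi$ is $(t+1)$-orthogonal in our sense if and only if it has at least $t+1$ agreements and $t+1$ disagreements with every cocircuit of $\mathcal M$. These cocircuits are the circuits of the dual $\mathcal M^*$. By \cite[Proposition 3.1]{HKM}, the colorings with tolerance $t$ are therefore the $t$-neighborly reorientations of $\mathcal M^*$. In particular, $N(2,1,d)$ is the Gale dual form of McMullen's problem. That problem concerns an exact value, which our estimates do not decide.

\end{document}
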